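\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak h}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{algo}[equation]{Algorithm}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}{Example}

\begin{document}
\title[Cohomology of Shimura curves in large weight and genus]
{Computing the cohomology of Shimura curves\\ in time quasi-linear in its dimension}
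\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a co-compact Fuchsian group of co-area $\mu$, Ba\"it and Page compute a geometric presentation in time $\tilde O(\mu^2)$, and a basis of the cohomology with coefficients in $\Sym^k$ in $\tilde O(\mu(k+1)^\omega)$ field operations. We obtain the presentation in time $O(\mu\log\mu)$ and the basis in $\tilde O(\mu(k+1)^2)$ operations, and we prove a matching lower bound on the size of the basis. In factored form the basis costs only $\tilde O(\mu(k+1))$ operations. The method extends to the coefficient modules attached to Hilbert modular forms. A variant has bit complexity quasi-linear in $\mu$.
\end{abstract}

\maketitle

\section{Introduction}

The method of Greenberg and Voight \cite{GV} finds Hilbert modular forms in the cohomology $H^1(\Gamma,V)$ of an arithmetic Fuchsian group $\Gamma$. This space grows with both the level and the weight. Its dimension is about $\mu\dim V/2\pi$, where $\mu$ is the co-area of $\Gamma$, and one would like to compute it in a comparable number of operations.

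Building on work of Imbert \cite{Imbert}, Ba\"it and Page \cite{BP} reached this goal in fixed weight. Starting from a fundamental polygon, they compute an $m$-handle presentation of $\Gamma$ in time $\tilde O((m+1)\mu)$, which is quadratic for the geometric presentation. When the genus $g$ is at least $2$, they deduce a basis of $H^1(\Gamma,\Sym^k(\C^2))$ in $\tilde O(\mu(k+1)^\omega)$ field operations, where $\omega$ is an exponent for matrix multiplication \cite[Theorems 1.1 and 1.2, Proposition 5.9]{BP}.

We improve both results. In all our statements, $\Gamma$ is a co-compact Fuchsian group of signature $(g;\nu_1,\dots,\nu_f)$, given by a fundamental polygon and its side pairing. The first result is proved in Section~\ref{sec:algos}.

\begin{thm}\label{thm:pres}
For $0\le m\le g$, a presentation
\[
\Gamma=\Big\langle a_1,b_1,\dots,a_m,b_m,e_{2m+1},\dots,e_{2g},\gamma_1,\dots,\gamma_f\ \Big|\
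\prod_{j=1}^m[a_j,b_j]\cdot w'\cdot\prod_{j=1}^f\gamma_j,\ \gamma_j^{\nu_j}\Big\rangle,
\]
where $w'$ is a product of the $e_j^{\pm1}$ using each once, can be computed deterministically in time $O(\mu+m\log(m+1))$. The output includes straight line programs from the side pairings to the new generators and back. Each new generator is a product of $O(\mu)$ side pairings.
\end{thm}

If the loops of a geometric presentation must be written out in full, quadratic time is optimal \cite{VY,LPVV}. Our loops are of the same kind as those of Lazarus, Pocchiola, Vegter and Verroust \cite{LPVV}, but we build them by divide and conquer, in compressed form. Disarlo and Parlier \cite{DP} also split the genus recursively, to show that modular flip graphs have diameter of order $g\log g$. Their upper bound already implies that short straight line programs exist, and their lower bound shows that the logarithm cannot be removed by using flips. We prove no lower bound for general programs.

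Our main result concerns cohomology. A \emph{coordinate system} on $H^1(\Gamma,V)$ consists of a basis of cocycles together with two procedures: one forms a given linear combination of the basis, and the other finds the coordinates of the class of a given cocycle (Definition~\ref{def:coord}). Call $\Gamma$ \emph{exceptional} if $g=0$ and $f\le 11$; this forces $\mu<18\pi$.

\begin{thm}\label{thm:introH1}
Let $k\ge0$ be even and suppose that $\Gamma$ is not exceptional. Then a coordinate system on
\[
H^1(\Gamma,\Sym^k(\C^2))
\]
can be computed deterministically in $\tilde O(\mu(k+1))$ field operations. Its basis can be listed entry by entry, as in \cite{BP}, in $\tilde O(\mu(k+1)^2)$ field operations.
\end{thm}

Both bounds are optimal up to logarithmic factors: the first is the size of a single cocycle, and for the second see Proposition~\ref{prop:lower}. The full statement, Theorem~\ref{thm:H1}, also covers the modules $V=\bigotimes_i\Sym^{k_i}$ attached to Hilbert modular forms, with $\dim V$ in place of $k+1$. For exceptional groups we get the same bounds for a slightly weaker output: the basis requires one random choice, and the second procedure returns a normal form instead of coordinates.

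From \cite{BP} we keep the idea of solving the long relation with a few generators and removing the coboundaries with a few others. The new point is that the necessary inverses can be assembled from the spectral decompositions of single elements of $\Gamma$, and these cost only a few polynomial multiplications.

Like \cite[Proposition 5.9]{BP}, Theorem~\ref{thm:introH1} counts field operations. Both algorithms use products of up to $\Theta(\mu)$ side pairings, so the bound they give on the bit complexity is quadratic in $\mu$. In Section~\ref{sec:size} we remove this loss.

\begin{thm}\label{thm:bits}
Suppose that $\Gamma$ is not exceptional and that its side pairings are given by matrices over a number field $K$ of bounded degree. Suppose that $K$ and each of these matrices are described by at most $L$ bits. Then for even $k$, a basis of $H^1(\Gamma,\Sym^k(K^2))$ can be listed deterministically in $\tilde O(\mu L(k+1)^4)$ bit operations.
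\end{thm}

We have not implemented these algorithms.

\subsection*{Notations and conventions}
We put $[a,b]=aba^{-1}b^{-1}$. For a set of letters $X$, we let $X^\pm$ be the set of these letters and their inverses. The fixed space of $\gamma$ in $V$ is $V^\gamma$. The symbol $\tilde O$ hides powers of the logarithm of its argument. Time is measured on a random access machine with words of logarithmic size, and field operations include equality tests. A straight line program is a list of instructions, each forming a product or an inverse of earlier entries. We regard the orders $\nu_j$ as part of the input; \cite[Theorem 4.5]{BP} recovers them from the angles.

\section{Preliminaries}

\subsection{Fuchsian groups}\label{subsec:fuchsian}
We use the following standard facts \cite{Katok}. The group $\Gamma$ has no parabolic elements, and its abelian subgroups are cyclic. Two hyperbolic elements commute if and only if they have the same axis, and the stabiliser of an axis is infinite cyclic or infinite dihedral. The commutator of two elliptic elements with distinct fixed points is hyperbolic.

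\subsection{Polygonal presentations}\label{subsec:polygonal}
Let $\Sigma=\Gamma\backslash\h$. Consider a cell decomposition of $\Sigma$ with one vertex, such that the elliptic points lie in the interiors of distinct faces. Let $X$ be its set of edges, each with an orientation, and let $r_v$ be the boundary word of the face $v$. Then
\[
\Gamma=\langle X\mid r_v^{\nu_v}\rangle,
\]
where $\nu_v$ is the order of $r_v$ in $\Gamma$. We call such a presentation \emph{polygonal}. Every letter of $X^\pm$ occurs exactly once among the words $r_v$. The $r_v$ with $\nu_v>1$ are elliptic, and their fixed points are pairwise inequivalent under $\Gamma$.

The decomposition dual to the fundamental polygon gives, in linear time, a polygonal presentation in which $X^\pm$ is the set of side pairings \cite[Theorem 2.4]{BP}. It has $n=|X|=O(\mu)$ generators \cite[Lemma 4.4]{BP}.

For $x\in X$, let $v^+(x)$ and $v^-(x)$ be the faces whose words contain $x$ and $x^{-1}$ respectively. Let $G$ be the connected graph whose vertices are the faces $v$, with an edge $x$ joining $v^+(x)$ to $v^-(x)$ for each $x\in X$. We fix a rooted spanning tree $T$ of $G$ and put $E=X\setminus T$. By Euler's formula, $|E|=2g$.

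\subsection{Coefficient modules}\label{subsec:modules}
Let $K\subset\C$ be a field and let
\[
V=\bigotimes_{i=1}^s\Sym^{k_i}(K^2),\qquad k_i\ge1,\qquad D=\dim V,
\]
with its basis of monomials. We allow $s=0$. We assume that $\Gamma$ acts linearly on $V$, each $\gamma$ acting as $\chi\cdot\bigotimes_i\Sym^{k_i}(M_i)$, where $\chi\in K^\times$ and $M_i\in\GL_2(K)$ is a lift of $\rho_i(\gamma)$. The morphisms $\rho_i\colon\Gamma\to\PGL_2(K)$ are of one of two types.
\begin{itemize}
\item[(a)] We have $s\le1$, and $\rho_1$ is conjugate in $\PGL_2(\C)$ to the inclusion.
\item[(b)] We have $\Gamma\subset\mathcal A^\times/F^\times$, where $\mathcal A$ is a quaternion algebra over a totally real field $F$, split at exactly one real place $\iota_0$. The $\rho_i$ come from distinct embeddings $\iota_i\colon F\to K$ and isomorphisms $\mathcal A\otimes_{F,\iota_i}K\simeq M_2(K)$.
\end{itemize}
In both cases $\rho_i$ is injective and its image consists of semisimple elements. The usual action on $\Sym^k(K^2)$, for even $k$, has $\chi=\det(M_1)^{-k/2}$.

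Elements of $\Gamma$, and in particular the side pairings in the input, are stored as tuples $(\chi,M_1,\dots,M_s)$. Implied constants may depend on $s$ (see Remark~\ref{rem:s}), so a product in $\Gamma$ costs $O(1)$ field operations.

\begin{lem}\label{lem:eigen}
Assume $D>1$.
\begin{enumerate}
\item If $\gamma$ is hyperbolic, its eigenvalues on $V$ are distinct. Hence $\dim V^\gamma\le1$.
\item Noncommuting hyperbolic elements $a,b$ have no common eigenvector in $V$ or in $V^*$.
\item If $\gamma\ne1$, then $\dim(1-\gamma)V\ge D/3$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\gamma\neq1$, let $\ell_i,m_i\in\C^2$ be independent eigenvectors of $M_i$, and let $q_i\neq1$ be the ratio of their eigenvalues. The vectors $\bigotimes_i\ell_i^{j_i}m_i^{k_i-j_i}$ form an eigenbasis for $\gamma$, with eigenvalues equal to a constant times $\prod_iq_i^{j_i}$. When only $j_1$ varies, two consecutive eigenvalues cannot both be $1$. This proves (3).

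For (1), it suffices to show that the $q_i$ are multiplicatively independent. In type (a) we have $|q_1|\ne1$. In type (b) we follow Salem's argument \cite{Salem}. We have $q_i+q_i^{-1}=\iota_i(u)$, where $u=\operatorname{trd}(\gamma)^2/\operatorname{nrd}(\gamma)-2\in F$. Now $\iota_0(u)>2$, while the other embeddings send $u$ into $[-2,2]$. Given $i$, choose an automorphism $\alpha$ of $\overline\Q$ with $\alpha\iota_i=\iota_0$. Then $|\alpha q_i|\ne1$ and $|\alpha q_j|=1$ for $j\ne i$. So $q_i$ has exponent $0$ in every multiplicative relation.

By (1) and unique factorisation, a common eigenvector of $a$ and $b$ in $V$ gives a common eigenline of $\rho_1(a)$ and $\rho_1(b)$. Then $\rho_1([a,b])$ is both unipotent and semisimple, so $[a,b]=1$. Since $V^*\simeq V$ as projective representations, (2) follows.
\end{proof}

\subsection{Fast matrices}\label{subsec:fast}
A matrix with $O(D)$ rows and columns is \emph{elementary} if it has one of the following forms:
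\begin{itemize}
\item a sparse matrix, with $O(1)$ nonzero entries in each row and column;
\item the product of a column and a row;
\item a tensor product $1\otimes A\otimes 1$ with $A$ Toeplitz.
\end{itemize}
A matrix is \emph{fast} if it is a sum of $O(1)$ products of $O(1)$ elementary matrices, and these can be computed from the data at hand in $\tilde O(D)$ operations. Transposes, sums, products and block matrices of $O(1)$ fast matrices are fast. By fast polynomial multiplication \cite{CK}, applying a fast matrix to a vector takes $\tilde O(D)$ operations.

For $\gamma\in\Gamma$ we have $V=V^\gamma\oplus(1-\gamma)V$. Let $\pi_\gamma$ be the projection onto the first summand. Let $Q_\gamma$ be zero on the first summand and inverse to $1-\gamma$ on the second, so that
\[
Q_\gamma(1-\gamma)=(1-\gamma)Q_\gamma=1-\pi_\gamma .
\]

\begin{lem}\label{lem:fast}
For $\gamma\in\Gamma$, the endomorphisms $\gamma$, $\pi_\gamma$ and $Q_\gamma$ of $V$ are fast. There is a basis of $V$ adapted to $V^\gamma\oplus(1-\gamma)V$ for which the change of basis and its inverse are fast.
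\end{lem}
\begin{proof}
Every $M\in\GL_2(K)$ is a product of $O(1)$ monomial matrices and unipotent triangular matrices. The symmetric powers of the former are monomial. Those of the latter have entries
\[
\binom jit^{j-i}=\frac1{i!}\cdot\frac{t^{j-i}}{(j-i)!}\cdot j!\,,
\]
so they are Toeplitz up to two diagonal factors \cite{ASU}. Hence $\Sym^k(M)$ is fast, and so is $\gamma$.

Now let $\gamma\ne1$, let $M$ be one of the $M_i$, and put $k=k_i$. The square of $M'=M-\frac12\operatorname{tr}M$ is a scalar $\Delta\ne0$. Choose $x\in K^2$ such that $x$ and $y=M'x$ form a basis. Over the algebra $K'=K[\xi]/(\xi^2-\Delta)$, the vectors $\ell=y+\xi x$ and $\bar\ell=y-\xi x$ form an eigenbasis of $M$. The matrix from $(x,y)$ to $(\ell,\bar\ell)$ has invertible entries and determinant, so it factors as above even if $K'$ is not a field.

An element of $\Sym^k(K^2)$ can be written uniquely as $\sum_jc_j\ell^j\bar\ell^{k-j}$ with $c_{k-j}=\bar c_j$. Take as coordinates the $c_j\in K'\simeq K^2$ for $j<k/2$, together with $c_{k/2}\in K$ if $k$ is even. A Toeplitz matrix over $K'$ is a $2\times2$ array of Toeplitz matrices over $K$, so this change of coordinates is fast in both directions. It makes $M$ block diagonal, with blocks of size at most $2$.

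Doing this in each factor makes $\gamma$ block diagonal, with blocks of size at most $2^s$. Linear algebra in each block gives $\pi_\gamma$, $Q_\gamma$ and the adapted basis.
\end{proof}

\begin{rem}\label{rem:s}
If square roots in $K$ are available as an operation, the blocks can be taken of size $1$. The dependence on $s$ in Theorem~\ref{thm:H1} is then polynomial. Since $s\le\log_2D$, it is absorbed by the symbol $\tilde O$.
\end{rem}

\section{Splitting graph embeddings}\label{sec:topology}

Readers interested only in cohomology can skip this section and the next.

\subsection{One face reduction}\label{subsec:oneface}
We first recall the case $m=0$ of Theorem~\ref{thm:pres}, which is due to \cite{Imbert,BP}, in a form that shows the lengths of the generators.

For each vertex $v$ of $G$ other than the root, rotate $r_v$ so that $r_v=u_vt_v^{-1}$, where $t_v\in T^\pm$ is the edge joining $v$ to its parent. Start from the word of the root, and repeatedly replace the leftmost letter of the form $t_v$ by $u_v$. This depth-first traversal takes time $O(n)$ and ends with a word $w$ in which each letter of $E^\pm$ occurs once.

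When $t_v$ is replaced, the part of the word to its left is a prefix $w_v$ of $w$. So the replacement multiplies the word on the left by $w_vr_vw_v^{-1}$. Put $w_v=1$ at the root and $\gamma_v=w_vr_v^{-1}w_v^{-1}$. In the free group on $X$ we get
\[
w\prod_v\gamma_v=1,\qquad t_v=w_v^{-1}\gamma_vw_vu_v,
\]
where the product is in the order of the traversal. The second formula recovers the $t_v$, starting from the leaves. Therefore $E$ and the $\gamma_v$, with the root omitted, are $n$ generators of the free group, and so form a basis.

Discarding the $\gamma_v$ with $\nu_v=1$ gives the presentation of Theorem~\ref{thm:pres} for $m=0$. By computing all prefixes of $w$ once, we obtain straight line programs of length $O(n)$ in both directions. Each $\gamma_v$ has length at most $6n$.

\subsection{Walks}
An \emph{ordered alphabet} is a finite set $A$ with a total order $<$ on $A^\pm$. It describes a ribbon graph with one vertex, by listing the ends of its loops in turn around the vertex. We adjoin a least element $\bot$.

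Let $U\subset A$ and $c\in A^\pm\cup\{\bot\}$. The \emph{$U$-walk from $c$} is the word $y_1y_2\cdots$ in which $y_1$ is the least letter of $U^\pm$ above $c$, and $y_{i+1}$ is the least letter of $U^\pm$ above $y_i^{-1}$. It stops when there is no such letter. If it stops, we denote it by $W_U(c)$.

The \emph{faces} of $U$ are the cycles of the permutation of $U^\pm$ sending $y$ to the cyclic successor of $y^{-1}$. For nonempty $U$ they are the boundary components of the ribbon graph on $U$, and the word $W_U=W_U(\bot)$ runs through one of them. We call $U$ \emph{unicellular} if $W_U$ contains every letter of $U^\pm$. In that case every $U$-walk is a suffix of $W_U$.

The word $w=y_1\cdots y_{4g}$ of Section~\ref{subsec:oneface} bounds the only face of a cell decomposition with one vertex. Hence the permutation $y_i^{-1}\mapsto y_{i+1}$, with indices modulo $4g$, is a single cycle. Listing this cycle from $y_1$ defines an order on $E^\pm$, for which $E$ is unicellular and $W_E=w$.

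\subsection{Splitting off a subsurface}
Let $B\subset A$ be unicellular, write $W_B=y_1\cdots y_l$, and put $C=A\setminus B$. The letters of $B^\pm$ cut $C^\pm\cup\{\bot\}$ into $l+1$ intervals, possibly empty: the interval $G_0$ below $y_1$, and the interval $G_i$ just above $y_i^{-1}$ for $1\le i\le l$. For $c\in G_i$ we have $W_B(c)=y_{i+1}\cdots y_l$.

Let $\prec$ be the order on $C^\pm\cup\{\bot\}$ that lists $G_0,G_1,\dots,G_l$ in turn, keeping the order within each interval. We denote walks in $(C,\prec)$ by $W'$. For $c\in C^\pm$, put
\[
\theta(c)=W_B(c)^{-1}\,c\;W_B(c^{-1}).
\]
Then $\theta(c^{-1})=\theta(c)^{-1}$, so $\theta$ extends to a morphism of free groups. Clearly $B\cup\theta(C)$ is a basis of the free group on $A$.

\begin{lem}\label{lem:split}
A subset $U\subset C$ is unicellular for $\prec$ if and only if $B\cup U$ is unicellular for $<$. In that case
\[
W_{B\cup U}(c)=W_B(c)\,\theta\big(W'_U(c)\big)\qquad\text{for all }c\in C^\pm\cup\{\bot\}.
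\]
In particular, if $A$ is unicellular then so is $(C,\prec)$, and $W_A=W_B\,\theta(W'_C)$.
\end{lem}
\begin{proof}
Let $c\in G_i$. If no letter of $U^\pm$ follows $c$ for $\prec$, then the $(B\cup U)$-walk from $c$ reads $W_B(c)$ and stops. Otherwise let $u\in G_j$ be the first such letter. The walk then reads $y_{i+1}\cdots y_j=W_B(c)W_B(u)^{-1}$, then $u$, and then continues as the walk from $u^{-1}$.

Deleting the letters of $B^\pm$ from this walk therefore gives the $U$-walk from $c$ for $\prec$. If the latter stops, induction on its length gives
\[
W_{B\cup U}(c)=W_B(c)W_B(u)^{-1}\,u\,W_B(u^{-1})\,\theta\big(W'_U(u^{-1})\big)=W_B(c)\,\theta\big(W'_U(c)\big).
\]

It is now clear that $U$ is unicellular if $B\cup U$ is. Conversely, suppose that $U$ is unicellular. Then the walk from $\bot$ performs the step described above once for every $c\in U^\pm\cup\{\bot\}$, and together these steps read all of $y_1,\dots,y_l$.
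\end{proof}

\begin{ex}
The word $w=abcda^{-1}b^{-1}c^{-1}d^{-1}$ corresponds to the order
\[
a<b^{-1}<c<d^{-1}<a^{-1}<b<c^{-1}<d .
\]
For $B=\{a,b\}$ we find $W_B=[a,b]$, $G_2=\{c,d^{-1}\}$ and $G_4=\{c^{-1},d\}$. The lemma gives $w=[a,b]\,[bac,da^{-1}b^{-1}]$.
\end{ex}

\subsection{Balanced splittings}

\begin{lem}\label{lem:balanced}
Let $A$ be unicellular with $|A|=2g\ge4$. In time $O(g)$ one can find a unicellular subset $B$ of even size with $\frac12|A|\le|B|\le\frac56|A|$.
\end{lem}
\begin{proof}
Deleting a loop from a ribbon graph merges two faces if its two sides lie on different faces, and splits a face in two otherwise. Delete any $t=\lfloor g/2\rfloor\ge g/3$ loops. The remaining set $U$ has at most $t+1$ faces.

Form the graph whose vertices are these faces, with an edge for each loop of $U$ joining the faces on its two sides. It is connected, being dual to a connected ribbon graph. Deleting the loops of a spanning tree leaves a unicellular set $B$. In total we have deleted between $t$ and $2t$ loops. This number is even, since each deletion changes the number of faces by one.
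\end{proof}

\section{Algorithms}\label{sec:algos}

\subsection{Extracting handles}
In the following algorithm, each letter points to an entry of a straight line program shared by all recursive calls.

\begin{algo}[Extracting $m$ handles]\label{algo:handles}\leavevmode
\begin{itemize}
\item Input: a unicellular ordered alphabet $(A,<)$ and an integer $0\le m\le|A|/2$.
\item Output: a basis of the free group on $A$, and an expression of $W_A$ in this basis of the form $\prod_{j\le m}[a_j,b_j]\,w'$, as in Theorem~\ref{thm:pres}.
\end{itemize}
\begin{enumerate}
\item If $m=0$, return $A$ and $W_A$. If $|A|=2$, then $W_A=[a,b]$ for some $a,b\in A^\pm$; return these.
\item Compute $B$ by Lemma~\ref{lem:balanced}, then $C$ and $\prec$.
\item Append instructions computing all suffixes of $W_B$, and then $\theta(c)$ for each $c\in C$.
\item Recurse on $(B,<)$ with $m_1=\min(m,|B|/2)$. Recurse on $(C,\prec)$ with $m-m_1$, each letter $c$ now pointing to $\theta(c)$.
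\item Return the union of the two bases and the concatenation of the two words.
\end{enumerate}
\end{algo}

The algorithm is correct by Lemma~\ref{lem:split}.

\subsection{Complexity analysis}

\begin{proof}[Proof of Theorem~\ref{thm:pres}]
We perform the one face reduction and apply Algorithm~\ref{algo:handles} to $E$. Apart from its recursive calls, a call on an alphabet $A$ costs $O(|A|)$, and it produces two disjoint alphabets of size at most $\frac56|A|$. Say that a call is \emph{full} if its parameter is $|A|/2$. A full call costs $O(|A|\log|A|)$ in total.

Of the two calls made in step (4), at most one is neither full nor of parameter $0$. Such calls therefore form a chain of geometrically decreasing sizes, which costs $O(g)$. The parameters of the maximal full calls add up to $m$. So the running time is $O(n+m\log(m+1))$.

The reverse program is built by the same recursion and at the same cost. Having recovered $B$ and $\theta(C)$, it computes the suffixes of $W_B$ and then $c=W_B(c)\theta(c)W_B(c^{-1})^{-1}$.

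It remains to bound the lengths. We show by induction that every element of the output basis has the form
\[
W_U(c)^{-1}\,c\;W_U(c^{-1}),\qquad U\subset A\text{ unicellular},\quad c\in(A\setminus U)^\pm .
\]
In step (1) we take $U=\emptyset$. For elements coming from $B$ this is the induction hypothesis. An element coming from $C$ is the image under $\theta$ of some $W'_U(c)^{-1}c\,W'_U(c^{-1})$. By Lemma~\ref{lem:split} this image is $W_{B\cup U}(c)^{-1}c\,W_{B\cup U}(c^{-1})$, and $B\cup U$ is unicellular. Hence every element of the output has length less than $8g$.
\end{proof}

\section{Cohomology of Fuchsian groups}\label{sec:cohomology}

Let $V$ be as in Section~\ref{subsec:modules}. Let $Z^1$ be the space of maps $\sigma\colon\Gamma\to V$ with $\sigma(ab)=\sigma(a)+a\sigma(b)$, and let $B^1$ be the subspace of maps $a\mapsto(1-a)u$ with $u\in V$. Thus $H^1(\Gamma,V)=Z^1/B^1$. We write $d$ for its dimension.

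\begin{defn}\label{def:coord}
A \emph{coordinate system} on $H^1(\Gamma,V)$ is a pair of linear maps $\cB\colon K^d\to Z^1$ and $\cC\colon Z^1\to K^d$ such that $\cC\cB=1$ and $\ker\cC=B^1$. Cocycles are represented by their values on the side pairings. A linear map is \emph{computed in $t$ operations} if, after a precomputation of $t$ operations, it can be evaluated at any vector in $t$ operations.
\end{defn}

The image $H$ of $\cB$ satisfies $Z^1=B^1\oplus H$, as required in \cite[Definition 5.1]{BP}.

\subsection{Reduction to one equation}\label{subsec:oneeq}
We use the notation of Section~\ref{subsec:polygonal}. Let $I$ be the disjoint union of $E$ and the set of vertices $v$ of $G$ with $\nu_v>1$, so that $|I|=2g+f$. For $e,v\in I$ put
\[
x_e=e,\quad C_e=V,\qquad x_v=r_v,\quad C_v=(1-r_v)V .
\]
The $x_i$ generate $\Gamma$, since the letters of $T$ can be recovered from them, starting from the leaves. Put $C_J=\bigoplus_{i\in J}C_i$ for $J\subset I$. We give $C_v$ the basis of Lemma~\ref{lem:fast}.

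For $x\in X$, let $\alpha_x$ be the prefix of $r_{v^+(x)}$ that precedes $x$, and let $\beta_x$ be the prefix of $r_{v^-(x)}$ that ends with $x^{-1}$. Define elements $\tau_v\in\Gamma$ by taking $\tau_v=1$ at the root and requiring $\tau_{v^+(x)}\alpha_x=\tau_{v^-(x)}\beta_x$ for $x\in T$. Put
\[
p_e=\tau_{v^+(e)}\alpha_e,\qquad h_e=\tau_{v^-(e)}\beta_e\,p_e^{-1},\qquad h_v=\tau_vr_v\tau_v^{-1}.
\]
All these elements are computed in $O(n)$ operations. Define $\partial^0\colon V\to C_I$ and $\partial^1\colon C_I\to V$ by
\[
\partial^0u=\big((1-x_i)u\big)_{i\in I},\qquad
\partial^1c=\sum_{e\in E}(1-h_e)p_ec_e-\sum_{v\in I\setminus E}\tau_vc_v .
\]
Each component of these two maps is fast.

\begin{lem}\label{lem:Z1}
The map $\sigma\mapsto(\sigma(x_i))_{i\in I}$ identifies $Z^1$ with $\ker\partial^1$ and $B^1$ with the image of $\partial^0$. This map and its inverse can be computed in $\tilde O(nD)$ operations.
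\end{lem}
\begin{proof}
A cocycle on the free group on $X$ may take arbitrary values on $X$, and it satisfies
\begin{equation}\label{eq:vertex}
\sigma(r_v)=\sum_{v^+(x)=v}\alpha_x\sigma(x)-\sum_{v^-(x)=v}\beta_x\sigma(x).
\end{equation}
It descends to $\Gamma$ if and only if each $\sigma(r_v)$ lies in $\ker(1+r_v+\dots+r_v^{\nu_v-1})=(1-r_v)V$. This space is zero when $\nu_v=1$.

Prescribe the $\sigma(e)$ and the $\sigma(r_v)$. The equations \eqref{eq:vertex} away from the root determine the values of $\sigma$ on $T$ one at a time, starting from the leaves. Given these equations, the one at the root is equivalent to the sum of all the equations multiplied by the $\tau_v$. In that sum the edges of $T$ cancel, leaving $\partial^1c=0$.
\end{proof}

\begin{lem}\label{lem:dual}
Each of the families $(x_e)_{e\in E}$ and $(h_e)_{e\in E}$ maps to a basis of $H_1(\Sigma,\Z)$. In particular, each consists of pairwise noncommuting hyperbolic elements.
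\end{lem}
\begin{proof}
Let $\Lambda$ be the subgroup generated by the $h_i$, $i\in I$. A corner of the face $v$ corresponds to a prefix $\alpha$ of $r_v$; attach to it the coset $\Lambda\tau_v\alpha$. This is well defined, since the empty and full prefixes give the same coset.

For every $x\in X$ we have $\Lambda\tau_{v^+(x)}\alpha_x=\Lambda\tau_{v^-(x)}\beta_x$. So the corner before $x$ and the corner after $x^{-1}$ carry the same coset. Multiplying by $x$, so do the corner after $x$ and the corner before $x^{-1}$. As the cell decomposition has one vertex, all corners carry the same coset, which is $\Lambda$. Comparing the corners before and after $x$ gives $\Lambda x=\Lambda$. Hence $\Lambda=\Gamma$.

The surjection $\Gamma\to H_1(\Sigma,\Z)\simeq\Z^{2g}$ kills the elliptic elements. So both families generate $\Z^{2g}$, and they have $2g$ members. The last assertion follows from Section~\ref{subsec:fuchsian}.
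\end{proof}

\subsection{Fast one-sided inverses}
Call a subset $J\subset I$ with $|J|\le4$ \emph{large} if it contains two edges or three vertices. Every subset with four elements is large. The next lemma plays the role of \cite[Lemma 5.6]{BP}.

\begin{lem}\label{lem:sections}
Let $D>1$ and let $J$ be large. There are fast maps $S_J\colon V\to C_J$ and $R_J\colon C_J\to V$ such that $\partial^1S_J=1$ and $R_J\partial^0=1$. Here $R_J$ is extended by zero to $C_I$.
\end{lem}
\begin{proof}
We first find noncommuting hyperbolic elements $a,b$ that are words of bounded length in the $h_i$, $i\in J$. If $J$ contains two edges, Lemma~\ref{lem:dual} provides them. Otherwise we have three elliptic elements $h,h',h''$ with inequivalent fixed points, and $a=[h,h']$ is hyperbolic. They cannot all preserve the axis of $a$, because an infinite dihedral group has only two classes of involutions. So we can take for $b$ the conjugate of $a$ by one of them, found by testing commutation.

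For each word $\gamma$ of bounded length in the $h_i$, $i\in J$, there is a fast map $S_\gamma\colon V\to C_J$ with $\partial^1S_\gamma=1-\gamma$. Indeed, let $S_{h_e}=p_e^{-1}$ with values in $C_e$, let $S_{h_v}=-(1-r_v)\tau_v^{-1}$ with values in $C_v$, and put
\[
S_{\gamma\gamma'}=S_\gamma\gamma'+S_{\gamma'},\qquad S_{\gamma^{-1}}=-S_\gamma\gamma^{-1}.
\]

If $V^a=0$, put $N=0$. Otherwise Lemma~\ref{lem:eigen}(1) gives $\pi_a=z\lambda$, where the vector $z$ and the linear form $\lambda$ are fixed by $a$. The form $\lambda(1-b)$ is nonzero by Lemma~\ref{lem:eigen}(2). We compute it by applying a transposed fast matrix, choose a multiple $y$ of a basis vector with $\lambda(1-b)y=1$, and put $N=y\lambda$. In both cases $\pi_a(1-(1-b)N)=0$, so
\[
(1-a)Q_a\big(1-(1-b)N\big)+(1-b)N=1 .
\]
We can therefore take $S_J=S_aQ_a(1-(1-b)N)+S_bN$.

The construction of $R_J$ is symmetric. Choose $a,b$ in the same way as words in the $x_i$, $i\in J$. Let $R_{x_i}$ be the projection to $C_i\subset V$, and put $R_{\gamma\gamma'}=R_\gamma+\gamma R_{\gamma'}$ and $R_{\gamma^{-1}}=-\gamma^{-1}R_\gamma$. Then $R_\gamma\partial^0=1-\gamma$. If $V^a=0$, put $N'=0$. If $V^a=Kz\neq0$, choose a multiple $\eta$ of a coordinate form with $\eta(1-b)z=1$, and put $N'=z\eta$. Then $(1-N'(1-b))\pi_a=0$, and we can take $R_J=(1-N'(1-b))Q_aR_a+N'R_b$.
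\end{proof}

\subsection{Bases and coordinates}
We can now prove the main result, which contains Theorem~\ref{thm:introH1}.

\begin{thm}\label{thm:H1}
Let $\Gamma$ and $V$ be as in Section~\ref{subsec:modules}.
\begin{enumerate}
\item If $\Gamma$ is not exceptional, or if $D=1$, then a coordinate system $(\cB,\cC)$ on $H^1(\Gamma,V)$ can be computed deterministically in $\tilde O(\mu D)$ operations in $K$.
\item Otherwise, within the same bound, one can compute deterministically the projection of $Z^1$ onto a complement $H$ of $B^1$, along $B^1$. Given $\zeta\in K$, one can also compute a map $\cB\colon K^d\to H$, which is an isomorphism for all but at most $121D^2$ values of $\zeta$.
\end{enumerate}
In both cases, each column of $\cB$ is a cocycle that vanishes on all but $O(1)$ of the generators $x_i$. The nonzero values of all the columns on these generators can be listed in $\tilde O(\mu D^2)$ operations.
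\end{thm}
\begin{proof}
By Lemma~\ref{lem:Z1} we may work in $C_I$.

\emph{Case 1: $D=1$ or $g\ge1$.}
Consider first a quotient $\ker\lambda/Kz$, where $\lambda$ is a linear form on $K^N$ and $\lambda(z)=0$. Choose an index $a$ with $\lambda_a\ne0$, and then $b\ne a$ with $z_b\ne0$. If $(\varepsilon_j)$ is the standard basis, the vectors
\[
\varepsilon_j-(\lambda_j/\lambda_a)\varepsilon_a,\qquad j\ne a,b,
\]
form a basis of the quotient, in which $c\in\ker\lambda$ has coordinates $c_j-(c_b/z_b)z_j$. If $\lambda$ or $z$ is zero, we omit the corresponding index and correction term. This settles the case $D=1$.

Now let $D>1$ and $g\ge1$. We reduce to such a quotient. Choose distinct $e,e'\in E$. Let $S=p_e^{-1}Q_{h_e}$, with values in $C_e$, and let $Rc=Q_{e'}c_{e'}$. Then
\[
\partial^1S=1-\pi_{h_e},\qquad R\partial^0=1-\pi_{e'},\qquad RS=0 .
\]
Put $Z_0=Z^1\cap\ker R$. The map $1-\partial^0R$ sends $Z^1$ into $Z_0$ and preserves cohomology classes. Moreover $Z_0\cap B^1=\partial^0(V^{e'})$.

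Let $P$ be the projector of $C_I$ that acts by $p_e^{-1}\pi_{h_e}p_e$ on $C_e$, by $\pi_{e'}$ on $C_{e'}$, and by the identity on the other summands. Let $\bar C$ be its image and let $\bar Z=\bar C\cap\ker(\pi_{h_e}\partial^1)$. We claim that
\[
P\colon Z_0\to\bar Z\qquad\text{and}\qquad 1-S\partial^1\colon\bar Z\to Z_0
\]
are inverse isomorphisms. For $c\in\bar Z$, the three identities above show that $(1-S\partial^1)c$ lies in $Z_0$, and $P$ sends it back to $c$ because $PS=0$. For $\sigma\in Z_0$, the difference $\sigma-P\sigma$ lies in $S(V)$, on which both $\pi_{h_e}\partial^1$ and $1-S\partial^1$ vanish. So $P\sigma\in\bar Z$ and $(1-S\partial^1)P\sigma=\sigma$, which proves the claim.

Thus $H^1(\Gamma,V)\simeq\bar Z/P\partial^0(V^{e'})$. By Lemmas~\ref{lem:dual} and~\ref{lem:eigen}(1), this is a quotient $\ker\lambda/Kz$ as above. Lemma~\ref{lem:fast} gives coordinates on $\bar C$, in which $\lambda$ and $z$ are computed in $\tilde O(nD)$ operations.

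\emph{Case 2: $D>1$, and $I$ contains two disjoint large sets $J_1,J_2$ and six further elements.}
This holds when $g=0$ and $f\ge12$. By Lemma~\ref{lem:eigen}(3), the six further summands have total dimension at least $2D$. Using $2D$ of their coordinates, we identify
\[
C_I=C_{J_1}\oplus C_{J_2}\oplus V\oplus V\oplus K^t .
\]
Put $S=S_{J_1}$ and $R=R_{J_2}$. Let $\phi$ be the restriction of $\partial^1$ to $C_{J_1}$ and let $\psi$ be the component of $\partial^0$ in $C_{J_2}$, so that $\phi S=R\psi=1$. The space $H=Z^1\cap\ker R$ is a complement of $B^1$, with projection $1-\partial^0R$.

We do not have fast bases of $\ker\phi$ and $\ker R$, but we can pad each of these spaces with a copy of $V$. Define a map $H\to C_{J_1}\oplus C_{J_2}\oplus K^t$ by
\begin{equation}\label{eq:padding}
(c_1,c_2,u_1,u_2,z)\longmapsto(c_1-S\phi c_1+Su_1,\ c_2+\psi u_2,\ z).
\end{equation}
Its inverse sends $(y_1,y_2,z)$ to the vector with
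\[
u_1=\phi y_1,\quad u_2=Ry_2,\quad c_2=y_2-\psi u_2,\quad
c_1=y_1-Su_1-S\partial^1(0,c_2,u_1,u_2,z).
\]
This follows by substitution, since $H$ is defined by $Rc_2=0$ and $\phi c_1=-\partial^1(0,c_2,u_1,u_2,z)$. We take this inverse for $\cB$, and the composite of $1-\partial^0R$ with \eqref{eq:padding} for $\cC$.

\emph{Case 3: $D>1$ and $\Gamma$ is exceptional.}
Here $I$ consists of $f$ vertices with $3\le f\le11$, so it contains a large set $J$. Identify $C_I$ with $K^N$, where $N\le11D$. The map
\[
\Pi=(1-\partial^0R_J)(1-S_J\partial^1)
\]
is a fast projector onto $H=Z^1\cap\ker R_J$, and its restriction to $Z^1$ has kernel $B^1$. Its rank is $d=N-2D$.

To extract a basis we use the rank condenser of Forbes and Shpilka \cite{FS}. Put $\cB=\Pi\Omega$, where $\Omega=(\zeta^i2^{ij})_{0\le i<N,\,0\le j<d}$. Bluestein's trick \cite{Bluestein}, in the form $ij=\binom{i+j}2-\binom i2-\binom j2$, shows that $\Omega$ is fast. Let $A$ be the $d\times N$ matrix of $\Pi$ in some basis of $H$. By the Cauchy--Binet formula,
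\[
\det(A\Omega)=\sum_{|U|=d}\det(A_U)\,\det(2^{ij})_{i\in U,\,j<d}\ \zeta^{\sum_{i\in U}i}.
\]
The middle factors are nonzero Vandermonde determinants. Among the sets $U$ with $\det(A_U)\ne0$, the one chosen greedily from the left is the only one of least sum. Hence $\det(A\Omega)$ is a nonzero polynomial in $\zeta$, of degree at most $N^2\le121D^2$.

\emph{Cost.} In every case the maps are assembled from $O(n)$ fast matrices, which gives the bound $\tilde O(\mu D)$. A single column of $\cB$ involves only $O(1)$ summands of $C_I$, so it costs $\tilde O(D)$ operations. There are $O(\mu D)$ columns.
\end{proof}

\begin{rem}
By Lemma~\ref{lem:fast}, a cocycle can be evaluated along a straight line program at a cost of $\tilde O(D)$ per instruction. Suppose that the terms in the formula for a Hecke operator \cite{GV} are given by a program of length $l$, with at least one instruction per term. In a coordinate system as above, the operator can then be applied to a vector in $\tilde O((\mu+l)D)$ operations. We do not address the cost of finding such a program.
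\end{rem}

\section{The size of the output}\label{sec:size}

\subsection{A lower bound}
The exponent $2$ in Theorem~\ref{thm:introH1} cannot be lowered, as long as cocycles are listed in the monomial basis on the generators of a polygonal presentation. For torsion-free groups this covers the $m$-handle presentations, by the Dehn--Nielsen--Baer theorem.

\begin{prop}\label{prop:lower}
Let $\Gamma$ be torsion-free. After replacing $\Gamma$ by almost any conjugate in $\PSL_2(\R)$, the following holds for every even $k>0$ and every polygonal presentation. The values on the generators of a nonzero cocycle $\Gamma\to\Sym^k(\C^2)$ have in total more than $(k+1)/2$ nonzero entries. Consequently, every basis of $H^1(\Gamma,\Sym^k(\C^2))$ has more than $\mu(k+1)^2/4\pi$ nonzero entries.
\end{prop}
\begin{proof}
Conjugating $\Gamma$ amounts to forming the monomials $\ell^{k-j}m^j$ from another basis $(\ell,m)$ of $\R^2$. Fix $k$, a presentation, a spanning tree, and subsets $U_e\subset\{0,\dots,k\}$ of sizes $s_e$, with $2\sum_{e\in E}s_e\le k+1$. There are countably many such choices. By Lemma~\ref{lem:Z1}, it suffices to show that $\partial^1$ is injective on
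\[
\bigoplus_{e\in E}\operatorname{span}\{\ell^{k-j}m^j: j\in U_e\}
\]
for almost all $(\ell,m)$. This condition is Zariski open and invariant under rescaling $\ell$ and $m$, so one example is enough.

Put $O_t(\ell)=\operatorname{span}\{\ell^{k-i}m^i:i<t\}$, which does not depend on $m$. Under the invariant pairing on $\Sym^k(\C^2)$, its annihilator is the space of forms divisible by $\ell^t$. Hence spaces $O_{t_i}(\ell_i)$ attached to distinct lines are independent whenever $\sum_it_i\le k+1$.

Choose $\ell$ so that the lines $\gamma\ell$, for $\gamma\in\Gamma$, are distinct. We claim that $\partial^1$ is injective on $\bigoplus_eO_{s_e}(\ell)$. Suppose that $\sum_e(p_ec_e-h_ep_ec_e)=0$ with $c_e\in O_{s_e}(\ell)$. Group the terms according to the element of $\Gamma$ that is applied. By independence,
\[
\sum_{p_e=\gamma}c_e=\sum_{h_ep_e=\gamma}c_e\qquad\text{for all }\gamma\in\Gamma .
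\]
So $(c_e)$ is a circulation on the graph with vertex set $\Gamma$ and with an edge from $p_e$ to $h_ep_e$ for each $e$. A cycle in this graph would give a relation between distinct $h_e$, contrary to Lemma~\ref{lem:dual}. The graph is therefore a forest, and $c=0$.

Now replace $m$ by $\ell+\epsilon m$. We have
\[
\ell^{k-j}(\ell+\epsilon m)^j=\sum_i\binom ji\epsilon^i\ell^{k-i}m^i,
\]
and the matrix $\big(\binom ji\big)_{j\in U_e,\,i<s_e}$ is invertible. So the span of these monomials for $j\in U_e$ tends to $O_{s_e}(\ell)$ as $\epsilon\to0$. Injectivity is an open condition on the subspaces, so it holds for small $\epsilon\ne0$.

The last assertion follows from $d=(2g-2)(k+1)=\mu(k+1)/2\pi$.
\end{proof}

\subsection{Bit complexity}
Let $V=\Sym^k(K^2)$ with $k$ even, and let $K=\Q[t]/(P)$ with $P\in\Z[t]$ monic. Constants may depend on $\deg P$. A matrix over $K$ has \emph{size} at most $L$ if it is written as a matrix over $\Z[t]/(P)$ divided by an integer, using only integers of at most $L$ bits. We assume that the coefficients of $P$ and the matrices of the side pairings have size at most $L$. A product of $l$ side pairings then has size $O(lL)$, and a product tree computes it in $\tilde O(lL)$ bit operations.

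\begin{lem}\label{lem:bits}
Let $L'\ge L$. Consider a fast matrix built, as in Lemma~\ref{lem:sections} or in Cases 1 and 2 of Theorem~\ref{thm:H1}, from $O(1)$ elements of $\Gamma$ of size at most $L'$. Its columns can be listed in $\tilde O(D^4L')$ bit operations.
\end{lem}
\begin{proof}
Apart from coordinate inclusions and projections, the sparse and Toeplitz factors come from Lemma~\ref{lem:fast}. Each has $O(D)$ distinct entries. Every entry is a rational expression of bounded complexity in factorials $j!$ with $j\le k$, and in powers, of exponent $O(k)$, of numbers of size $O(L')$. It therefore has size $\tilde O(DL')$. Over a common denominator, each factor has size $\tilde O(D^2L')$ and is obtained in $\tilde O(D^3L')$ bit operations.

Applying an elementary matrix of this size to a vector of size $\tilde O(D^2L')$ takes $O(D)$ integer multiplications or $O(1)$ polynomial multiplications. This costs $\tilde O(D^3L')$ bit operations, and the result again has size $\tilde O(D^2L')$. The vectors that define the rank one factors come from unit vectors by $O(1)$ such steps and $O(1)$ divisions by an entry, so they obey the same bounds. Each of the $O(D)$ columns requires $O(1)$ steps.
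\end{proof}

It remains to arrange that the group elements involved are short on average. As for cycle bases of graphs \cite{ELR}, this can be done with a spanning tree of low stretch.

\begin{thm}[Elkin, Emek, Spielman and Teng \cite{EEST}]\label{thm:stretch}
Given a connected multigraph with $n$ edges, one can compute deterministically, in time $O(n\log n)$, a spanning tree $T$ such that the sum of $\dist_T(u,v)$ over all edges $\{u,v\}$ is $O(n\log^3n)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:bits}]
For $k=0$ the maps $\partial^0$ and $\partial^1$ vanish and there is nothing to compute. If $|I|\le18$ then $n=O(1)$, and Lemma~\ref{lem:bits} applies directly to the map $\cB$ of Theorem~\ref{thm:H1}. Assume from now on that $k>0$ and $|I|>18$.

We first subdivide the faces. For each word $r_v=y_1\cdots y_l$, introduce generators $q_j=y_j\cdots y_l$ and replace the relation $r_v^{\nu_v}$ by
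\[
q_1^{\nu_v},\qquad y_jq_{j+1}q_j^{-1}\quad(j<l),\qquad y_lq_l^{-1}.
\]
The new presentation is polygonal and has $3n$ generators. In it, every $\alpha_x$ and every $\beta_x$ is equal in $\Gamma$ to $1$ or to a side pairing. We apply Section~\ref{subsec:oneeq} to this presentation and to the tree $T$ of Theorem~\ref{thm:stretch}.

Attach to each $i\in I$ a vertex of $G$ and a length. An edge $e$ gets the vertex $v^+(e)$ and the length $1+\dist_T(v^+(e),v^-(e))$. An elliptic vertex gets itself and the length $l$ of its original word. Number the elements $i_1,i_2,\dots$ of $I$ so that their vertices $v_1,v_2,\dots$ appear in depth-first order, and let $l_1,l_2,\dots$ be their lengths. Then
\begin{equation}\label{eq:total}
\sum_jl_j=O(n\log^3n),\qquad\sum_j\dist_T(v_j,v_{j+1})\le2|T|=O(n).
\end{equation}

Consider the basis of Case 2 of Theorem~\ref{thm:H1}, with $J_1$, $J_2$ and the six further elements taken among $i_1,\dots,i_{14}$. We keep the $O(D)$ basis vectors supported on $i_1,\dots,i_{18}$. They are built from $O(1)$ elements of size $O(nL)$, so Lemma~\ref{lem:bits} lists them in $\tilde O(D^4nL)$ bit operations.

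For $j>18$, the set $J=\{i_{j-4},\dots,i_{j-1}\}$ is large. We replace the basis vectors attached to $C_{i_j}$ by the cocycles
\[
c-S_J\partial^1c,\qquad c\text{ in the basis of }C_{i_j}.
\]
These vanish on $i_1,\dots,i_{14}$. So they lie in $H$, and their coordinates \eqref{eq:padding} are simply their components. The change of basis is therefore unitriangular, and we still have a basis of $H$.

To compute these cocycles we may multiply $\partial^1$ on the left by $\tau_{v_j}^{-1}$, which preserves its kernel. This amounts to rooting $T$ at $v_j$. It replaces each $\tau_v$ by $\tau_{v_j}^{-1}\tau_v$, a product of at most $2\dist_T(v_j,v)$ side pairings read along a path in $T$. With parent pointers and depths, that path is found in time proportional to its length. The map $S_J$ and the components of $\partial^1$ on $J\cup\{i_j\}$ are then built from $O(1)$ products of $O(\Lambda_j)$ side pairings, where
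\[
\Lambda_j=\sum_{t=j-4}^{j}\big(l_t+\dist_T(v_t,v_j)\big).
\]
By Lemma~\ref{lem:bits}, the index $j$ costs $\tilde O(D^4\Lambda_jL)$ bit operations. By \eqref{eq:total} we have $\sum_j\Lambda_j=O(n\log^3n)$, and the theorem follows.
\end{proof}

\end{document}
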